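# Necessary and sufficient conditions for two flows to converge to the Loewner–Nirenberg metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Li introduced two Cauchy–Dirichlet problems on a compact manifold with boundary, a semilinear heat flow and the Yamabe flow. He gave sufficient conditions for them to converge to the Loewner–Nirenberg metric. We determine exactly when each flow converges, for arbitrary positive initial and boundary data. The initial data play no role. The heat flow converges if and only if the boundary data diverge in the sense of a parabolic capacity. The Yamabe flow converges if and only if an exponentially weighted time average of the boundary data diverges in the sense of an elliptic capacity. We also find the exact rate of convergence of the Yamabe flow for exponentially growing data.

## 1. Introduction

Let $(M^n,g)$, $n\ge3$, be a smooth compact connected Riemannian manifold with interior $M^\circ$ and boundary $\Sigma\ne\emptyset$. Let $x$ be the distance to $\Sigma$, and put
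$$m=\tfrac{n-2}{2},\quad p=\tfrac{n+2}{n-2},\quad q=\tfrac{p}{p-1}=\tfrac{n+2}{4},\quad a=\tfrac{4(n-1)}{n-2},\quad \kappa=n(n-1),\quad \gamma=q\kappa .$$
Let $L=-a\Delta_g+R_g$. The Loewner–Nirenberg problem
$$Lw+\kappa w^p=0\ \text{ in }M^\circ,\qquad w\to\infty\ \text{ at }\Sigma,$$
has a unique positive solution $w$. Near $\Sigma$, the function $x^mw$ is $C^1$ up to the boundary, where it equals $1$ [LN, AM, ACF, Maz].

Li [L1] proposed to obtain $w$ from the *direct flow* and the *Yamabe flow*:
$$u_t+Lu+\kappa u^p=0,\tag{D}$$
$$q^{-1}(u^p)_t+Lu+\kappa u^p=0.\tag{Y}$$
By a *solution* we mean a positive continuous function on $M\times[0,\infty)$ that solves the equation classically in $M^\circ\times(0,\infty)$. Its initial and boundary values are denoted by $u_0$ and $\phi$. Solutions exist for all smooth compatible positive data [L1, Lemmas 2.4 and 4.1].

A solution *converges* if $u(\cdot,t)\to w$ locally uniformly in $M^\circ$. Interior estimates then give convergence in $C^\infty_{\rm loc}(M^\circ)$.

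### Previous results

Theorems 1.1, 1.3 and 1.4 of [L1] concern boundary data that tend uniformly to infinity, are eventually nondecreasing in $t$, and satisfy
$$\phi^{-\frac{n-1}{n-2}}|\nabla\phi|\to0,\qquad \phi^{-\frac n{n-2}}|\nabla^2\phi|\to0 .$$

* For (D), Li also assumes $\phi^{-n/(n-2)}\phi_t\to0$. He proves convergence for every $u_0$ when $R_g\ge0$. In general he obtains a convergent flow, after a change of background metric, when $u_0>v_0$. Here $v_0$ is the largest stationary solution vanishing on $\Sigma$. He asks what happens if $u_0<v_0$ somewhere.
* For (Y), with $R_g=-\kappa$, he also assumes that $u_0\ge1$ is a subsolution satisfying a corner condition and that $0\le\phi_t\le C\phi$. He leaves general initial data open.

Later work treats $\sigma_k$-Ricci flows starting from subsolutions [L2] and surfaces with arbitrary initial data [L3]. These papers drop the derivative bounds, but still use Dirichlet data that diverge uniformly and are eventually monotone. See [L4] for a 2026 account. I know of no earlier characterization of convergence for (D) or (Y), and of no earlier rate.

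### New results

Write $\mathbb R^{n+1}=\mathbb R^{n-1}_y\times\mathbb R^2_z$ and identify $\mathbb R^{n-1}$ with $\{z=0\}$. Let $D$ denote differentiation in $(y,z)$. For compact subsets $F$ of $\mathbb R^{n-1}$ and of $\mathbb R^{n-1}\times\mathbb R$ respectively, define
$$\operatorname{cap}F=\inf\{\|D^2\eta\|_q^q:\ 0\le\eta\in C_c^\infty(\mathbb R^{n+1}),\ \eta\ge1\text{ on }F\},$$
$$\operatorname{Cap}F=\inf\{[\eta]^q:\ 0\le\eta\in C_c^\infty(\mathbb R^{n+1}\times\mathbb R),\ \eta\ge1\text{ on }F\},$$
where $[\eta]=\big\||D^2\eta|+|\eta_t|\big\|_q$. The first is homogeneous of degree $n/2$. The second is homogeneous of degree $n/2+2$ under parabolic dilations. The $q$-th root of each is subadditive.

Fix a small $r_0=r_0(M,g)\le1$. We identify each closed geodesic ball $B\subset\Sigma$ of radius $r\le r_0$ with a Euclidean ball by normal coordinates, and put $Q=B\times[-r^2,0]$. For a function $f(y,t)\ge0$ on $\Sigma\times(0,\infty)$ and $\delta>0$, consider the following conditions, in which $F$ ranges over compact sets.

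**(P$_\delta$)** For every such ball,
$$\lim_{T\to\infty}\ \inf\Big\{\int_{Q\setminus F}f(y,T+t)\,dy\,dt:\ F\subset Q,\ \operatorname{Cap}F\le\delta r^{n/2+2}\Big\}=\infty .$$

**(E$_\delta$)** For every such ball,
$$\lim_{T\to\infty}\ \inf\Big\{\int_{B\setminus F}f(y,T)\,dy:\ F\subset B,\ \operatorname{cap}F\le\delta r^{n/2}\Big\}=\infty .$$

No uniformity in the ball is required. For positive $f\in C(\Sigma)$, let $E[f]$ be the positive stationary solution with boundary value $f$.

**Theorem 1.** *There is $\delta_n>0$, depending only on $n$, such that the following holds for each $\delta\in(0,\delta_n]$.*

1. *A solution of (D) converges if and only if $\phi$ satisfies (P$_\delta$).*
2. *A solution of (Y) converges if and only if*
$$A(y,t)=\gamma\int_0^te^{-\gamma(t-s)}\phi(y,s)\,ds$$
*satisfies (E$_\delta$). This is also equivalent to $E[A(\cdot,t)]\to w$ locally uniformly.*

The first consequence removes Li's hypotheses on curvature, initial data, monotonicity and derivatives. In particular it settles both problems left open in [L1].

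**Corollary 2.** *Both flows converge, for every $u_0$, if $\min_\Sigma\phi(\cdot,t)\to\infty$. It suffices that $\phi(\cdot,T+\cdot)\to\infty$ in measure on $\Sigma\times[-1,0]$. Moreover, if (D) converges for given boundary data, then so does (Y).*

**Corollary 3.** *Suppose that $\max_\Sigma\phi(\cdot,t)\le C\bar\phi(t)$, where $\bar\phi(t)=\min_\Sigma\phi(\cdot,t)$.*

1. *(Y) converges if and only if $\int_0^te^{-\gamma(t-s)}\bar\phi(s)\,ds\to\infty$.*
2. *For $n\ge7$, (D) converges if and only if $\int_t^{t+\tau}\bar\phi\to\infty$ for every $\tau>0$.*
3. *For $3\le n\le6$, the last condition is necessary but not sufficient.*

Thus the Yamabe flow has a memory: it can converge even if $\phi\equiv1$ on arbitrarily long time intervals (see §6).

We write $f_1\asymp f_2$ when $f_1/f_2$ lies between two positive constants.

**Theorem 4.** *Let $u$ solve (Y) with $\phi\asymp e^{m\alpha t}$, where $\alpha>0$. Let $\sigma\in(0,1)$ be the root of*
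$$\alpha\sigma=(n-1)(1-\sigma)(n+\sigma).$$
*Then $1-u/w\asymp e^{-\alpha\sigma t}$ on each compact subset of $M^\circ$, for all large $t$.*

Capacities are a classical tool for equations with absorption. They describe removable sets [BP], boundary traces [MV], and the existence of solutions that blow up on irregular boundaries [La, NV]. Our local estimates use the test-function and duality methods of that literature. For (Y) we integrate in time, a familiar device for nonlinear diffusion. The key new estimate, Lemma 10, compares the integrated flow with $E[A]$ from both sides.

## 2. Reduction to a lower bound

If $\rho>0$ is a stationary solution and $h_\rho=\rho^{p-1}g$, conformal covariance gives
$$-L(\rho v)=\rho^p(a\Delta_{h_\rho}v+\kappa v).\tag{1}$$
For smooth positive $f$, the solution $E[f]$ exists [L1, Lemma 1.2]. By (1) and the maximum principle for quotients, $E[f]\le w$. Likewise, $f_1\le\lambda f_2$ with $\lambda\ge1$ implies $E[f_1]\le\lambda E[f_2]$. Uniform approximation therefore defines $E[f]$, with the same properties, for all positive continuous $f$.

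Put $h=h_w$ and $v=u/w$. Equations (D) and (Y) become, respectively,
$$w^{1-p}v_t=a\Delta_hv+\kappa(v-v^p),\tag{2}$$
$$(p-1)v^{p-1}v_t=a\Delta_hv+\kappa(v-v^p).\tag{3}$$
The function $1+Ce^{-ct}$ is a supersolution of (2) when $c=\kappa(p-1)\min w^{p-1}$. The function $(1+Ce^{-\kappa t})^{1/(p-1)}$ solves (3). Since $v$ vanishes on $\Sigma$, the maximum principle gives, for either flow,
$$v\le1+Ce^{-ct}\tag{4}$$
with some $C,c>0$.

Call a function $U$ on $M^\circ\times(0,\infty)$ *nondegenerate* if there is a single constant $c>0$ such that
$$\liminf_{t\to\infty}\ \min_K\frac{U(\cdot,t)}{w}\ge c\qquad\text{for every compact }K\subset M^\circ .$$
The next lemma, an argument of Omori–Yau type, improves $c$ to $1$.

**Lemma 5.** *Let $v$ be smooth and let $vw$ be nondegenerate. Suppose that for all $0<c<c'<1$ there is $\varepsilon>0$ such that the inequalities*
$$c\le v\le c',\qquad v_t\le\varepsilon,\qquad \Delta_hv\ge-\varepsilon\tag{5}$$
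*never hold simultaneously. Then $\liminf_{t\to\infty}\min_Kv\ge1$ for every compact $K\subset M^\circ$.*

*Proof.* The function $\beta=\log(w/\min w)\ge0$ is proper on $M^\circ$, and
$$\Delta_h\beta=w^{1-p}\big(w^{-1}\Delta w+w^{-2}|\nabla w|^2\big)$$
is bounded. Let $2c\le1$ be a nondegeneracy constant. Fix $c'\in(c,1)$, take the corresponding $\varepsilon$, and put $\tau=(c'-c)/\varepsilon$. Let $\theta>0$ satisfy $\theta|\Delta_h\beta|\le\varepsilon$, and put $K_\theta=\{\theta\beta\le1\}$.

For large $T$ we have $v>c$ on $K_\theta\times[T,\infty)$. Hence $c+\varepsilon(t-T)-\theta\beta$ is strictly below $v$ on the parabolic boundary of $K_\theta\times[T,T+\tau]$. At a first contact point (5) would hold, so there is none. Thus $v(\cdot,T+\tau)\ge c'-\theta\beta$ on $K_\theta$. Let $T\to\infty$, then $\theta\to0$, and then $c'\to1$. ∎

Since $w^{1-p}$ is bounded, solutions of (2) satisfy the hypothesis concerning (5). Together with (4), this shows:

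$$\text{a solution of (D) converges if and only if it is nondegenerate.}\tag{6}$$

The same is true of a family $E[f(\cdot,t)]$. Indeed, the family is bounded by $w$, so it is precompact in $C^\infty_{\rm loc}$. If it is nondegenerate, each limit is a stationary solution between $cw$ and $w$. By Lemma 5 this limit equals $w$.

## 3. Two lemmas on capacity

Let $B_r\subset\mathbb R^{n-1}$ be the closed ball of radius $r$ about $0$. Put
$$Q_1=B_1\times[-1,0],\qquad Q'=B_{1/2}\times[-\tfrac34,-\tfrac14].$$
By averaging over rotations, the test functions in the definition of $\operatorname{Cap}$ may be taken radial in $z$. We regard radial functions as functions of $(y,x,t)$ with $x=|z|$. For such functions,
$$dz=2\pi x\,dx,\qquad |\eta_x|\le x|D^2\eta|.\tag{7}$$
The inequality holds because $\eta_x/x$ is the second derivative of $\eta$ in the direction in $\mathbb R^2$ perpendicular to $z$.

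Since $2q<n+1$, Sobolev's inequality bounds the local $L^q$ norms of $\eta$ and $D\eta$ by $C\|D^2\eta\|_q$ on each time slice.

**Lemma 6.** *Let $0\le\eta\in C_c^\infty(\mathbb R^{n+1}\times\mathbb R)$. There are $\delta_*\in(0,1)$ and $C_n\ge1$, depending only on $n$, with the following properties.*

* *(a) If $\eta$ is radial and $[\eta]^q\le2\delta_*$, then for each $x\in[0,1]$ we have $\eta(\cdot,x,\cdot)\le\frac12$ on at least half of $Q'$. In particular, $|Q'\setminus F|\ge|Q'|/2$ whenever $\operatorname{Cap}F\le\delta_*$.*
* *(b) $\int_{\{\eta\le1\}}|D\eta|^{2q}\le C_n[\eta]^q$.*
* *(c) $\operatorname{Cap}(F\times[-1,0])\le C_n\operatorname{cap}F$ for compact $F\subset B_1$.*
* *(d) If $F\subset Q_1$ is compact and $\operatorname{Cap}F\le\delta/4$, then its time slices satisfy $\operatorname{cap}F_t\le\delta$ on a subset of $[-1,0]$ of measure at least $\frac12$.*

*Proof.* (a) Let $I(x)=\int_{Q'}\eta(y,x,t)\,dy\,dt$. Sobolev's inequality and (7) give
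$$\int_0^1I\,x\,dx+\int_0^1|I'|\,dx\le C[\eta].$$
Hence $\max_{[0,1]}I\le|Q'|/4$ if $\delta_*$ is small. Now use Chebyshev's inequality.

(b) This is Maz'ya's truncation inequality (cf. [AH, §3.3]). Integrating the divergence of $(1+\eta)^{1-q}|D\eta|^{2q-2}D\eta$ gives
$$J:=\int\frac{|D\eta|^{2q}}{(1+\eta)^q}\le C\int\frac{|D\eta|^{2q-2}}{(1+\eta)^{q-1}}|D^2\eta|\le CJ^{1-1/q}\|D^2\eta\|_q .$$

(c) Multiply a test function for $F$ by a fixed space-time cutoff equal to $1$ on $Q_1$, and use Sobolev's inequality.

(d) Take a test function with $[\eta]^q\le\delta/2$. Then $\operatorname{cap}F_t\le\|D^2\eta(\cdot,t)\|_q^q$, and Chebyshev's inequality applies. ∎

We set $\delta_n=\delta_*/C_n$.

For $b>0$, define a kernel on $\mathbb R^{n+1}\times\mathbb R$ by
$$H(y,z,t)=t^{-(n+1)/2}\exp\Big(-\frac{|y|^2+|z|^2}{4bt}-t\Big)\mathbf 1_{\{t>0\}} .$$
For a function $\mu$ on $Q_1$, let $H*\mu$ be the convolution of $H$ with the measure $\mu\,dy\,dt$ on $\{z=0\}$.

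**Lemma 7.** *Let $f>0$ be continuous on $Q_1$, and suppose that*
$$\int_{Q_1\setminus F}f\ge1\quad\text{for all compact }F\subset Q_1\text{ with }\operatorname{Cap}F\le\delta.\tag{8}$$
*Then there is $0\le\mu\in C_c^\infty(\operatorname{int}Q_1)$ with*
$$\int\mu=1,\qquad c\mu\le f,\qquad \|H*\mu\|_p\le C,$$
*where $c,C>0$ depend only on $n,b,\delta$.*

*Proof.* The function $H*\mathbf 1_{Q_1}$ has at most a logarithmic singularity along $z=0$ and decays exponentially at infinity. It therefore belongs to $L^s$ for all $0<s<\infty$. By dominated convergence, the convex functional
$$\nu\mapsto\tfrac1p\|H*\nu\|_p^p-\int\nu$$
is continuous on the closed bounded convex set $\{0\le\nu\le f\}\subset L^2(Q_1)$. Let $\nu$ be a minimizer.

Put $k=(H*\nu)^{p-1}$ and $\eta=\check H*k$, where $\check H(\cdot,t)=H(\cdot,-t)$. Since $k\in L^s$ for all finite $s$, the function $\eta\ge0$ is continuous. Also $(-\partial_t-b\Delta+1)\eta$ is a constant multiple of $k$. The parabolic Calderón–Zygmund estimate gives
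$$\|\eta\|^q_{W^{2,1}_q}\le C\|k\|_q^q=C\|H*\nu\|_p^p .$$

Minimality implies $\int_{Q_1}(\eta-1)(\nu'-\nu)\ge0$ whenever $0\le\nu'\le f$. Hence $\nu=f$ almost everywhere on $Q_1\cap\{\eta<1\}$. Taking $\nu'=0$ gives
$$\|H*\nu\|_p^p=\int\eta\nu\le\int\nu .$$

Let $F=Q_1\cap\{\eta\ge1\}$. Mollifying and cutting off $2\eta$ shows that $\operatorname{Cap}F\le C\int\nu$. Either $\operatorname{Cap}F>\delta$, or else $\int\nu\ge\int_{Q_1\setminus F}f\ge1$. In both cases $\int\nu\ge c(n,b,\delta)>0$.

Since $f$ is positive and continuous, $\nu$ can be approximated in $L^2$ by functions $\tilde\nu\in C_c^\infty(\operatorname{int}Q_1)$ with $0\le\tilde\nu\le f$. Choose one with $\int\tilde\nu\ge\frac12\int\nu$ and $\|H*\tilde\nu\|_p^p\le2\int\tilde\nu$. Then $\mu=\tilde\nu/\int\tilde\nu$ has the required properties. ∎

## 4. The direct flow and the elliptic problem

Fix $o\in\Sigma$ and $r\le r_0$. Since $mp=m+2$, equation (D) is invariant under the rescaling
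$$g\mapsto r^{-2}g,\qquad u\mapsto r^mu(\cdot,T+r^2t).\tag{9}$$
A bound $u\le\Lambda x^{-m}$ is also invariant. In the next proposition we use the rescaled metric and its Fermi coordinates $(y,x)$ centred at $o$. **All constants are independent of $o$ and $r$.**

**Proposition 8.** *Let $u$ be a solution of (D) on $(M,r^{-2}g)\times[-2,2]$ with boundary value $f$.*

* *(i) If $F\subset Q_1$ is compact and $\operatorname{Cap}F\le\delta_*$, then*
$$\int_0^{1/2}x\,\min_{Q'}u(\cdot,x,\cdot)^p\,dx\le C\Big(1+\int_{Q_1\setminus F}f\Big).$$
* *(ii) If $u\le\Lambda x^{-m}$ and $f$ satisfies (8), then $u(y,x,2)\ge c(\delta,\Lambda)>0$ for $|y|\le1$ and $\frac12\le x\le2$.*

*Proof.* Let $\Omega=\{|y|\le2,\ 0\le x\le1,\ -2\le t\le1\}$. Let $\psi_1>0$ be a first Dirichlet eigenfunction of the original Laplacian, and put $\psi=\psi_1/r$. On $\Omega$,
$$\psi\asymp x,\qquad \psi_x\asymp1,\qquad |D_y\psi|+|\Delta\psi|\le Cx .$$
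Let $\zeta$ be a $C^2$ function on $\mathbb R^{n+1}\times\mathbb R$, radial in $z$ and supported in $\Omega$. The metric has no mixed $dx\,dy$ terms, so (7) gives
$$|(L-\partial_t)(\psi\zeta)|\le Cx\big(|\zeta|+|D\zeta|+|D^2\zeta|+|\zeta_t|\big).\tag{10}$$
We also have Green's identity
$$\iint\big(\kappa u^p\psi\zeta+u\,(L-\partial_t)(\psi\zeta)\big)\,dV\,dt=a\iint_{\{x=0\}}f\,\psi_x\zeta\,dS\,dt.\tag{11}$$
This needs only continuity of $u$ at the boundary. To see it, test (D) with $\psi\zeta\,\omega(x/\varepsilon)$, where $\omega=0$ near $0$ and $\omega=1$ on $[1,\infty)$. Then let $\varepsilon\to0$, using $\int_0^\infty(2\omega'+s\omega'')\,ds=1$.

*(i)* Choose a radial test function $\eta$ for $F$ with $[\eta]^q\le2\delta_*$. Fix a smooth $\Theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Fix a radial cutoff $0\le\chi\le1$, supported in $Q_1\times\{|z|\le1\}$ and equal to $1$ on $Q'\times\{|z|\le\frac12\}$. Put
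$$\xi=\chi\,\Theta(\eta),\qquad \zeta=\xi^{2q}.$$
Then $\zeta$ is $C^2$ and vanishes on $F$. The right side of (10) is at most $x\,\xi^{2q-2}G$, where
$$G=C\,\mathbf 1_\Omega\big(1+|D\eta|^2\mathbf 1_{\{\eta\le1\}}+|D^2\eta|+|\eta_t|\big).$$
By (7) and Lemma 6(b), $\int G^qx\,dx\,dy\,dt\le C$. Since $(2q-2)p=2q$, identity (11) and Young's inequality give
$$\int u^p\zeta\,x\,dx\,dy\,dt\le C\Big(1+\int_{Q_1\setminus F}f\Big).$$
By Lemma 6(a), $\zeta(\cdot,x,\cdot)=1$ on at least half of $Q'$ for each $x\le\frac12$. This proves (i).

*(ii)* For $0<t\le2$, the Poisson kernel of $\partial_t+L$ satisfies the classical bound
$$P(X,y',t)\le Ct^{-(n+1)/2}e^{-d(X,y')^2/(Ct)}$$
(cf. [LSU, §IV.16]). It follows from the Gaussian upper bound for the Dirichlet heat kernel and the boundary gradient estimate at scale $\sqrt t$. The bound is preserved by the rescaling. We can therefore fix $b$ so that
$$P\big((y,x),y',t\big)\le CH(y-y',z,t),\qquad |z|=x,$$
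in our coordinate region.

Take $\mu$ from Lemma 7; constants may now depend on $\delta$. For small $\theta>0$, let $\tilde u\ge0$ solve (D) with boundary value $\theta\mu\le f$ and with $\tilde u=0$ for $t\le-1$. Comparison with $u$ and with the linear equation gives $\tilde u\le u$, and $\tilde u\le C\theta\,H*\mu$ on $\Omega$. By (7),
$$\int_\Omega\tilde u^p\,x\le C\theta^p .$$

Apply (10) and (11) to $\tilde u$, with a fixed $\zeta\ge0$ equal to $1$ on $Q_1\times\{z=0\}$. Using Hölder's inequality on $\{x<\varepsilon\}$, we obtain
$$c\theta\le C\theta^p+C\int_\Omega\tilde u\,x\le C\theta^p+C\theta\varepsilon^{2/q}+C\max_{\Omega\cap\{x\ge\varepsilon\}}\tilde u .$$
Fix $\theta$ and $\varepsilon$ small. Then $u\ge\tilde u\ge c$ at some point of $\Omega$ with $x\ge\varepsilon$ and $|t|\le1$.

On $\{x\ge\varepsilon/2\}$, the function $u$ solves a linear equation whose potential $R+\kappa u^{p-1}$ is bounded in terms of $\varepsilon$ and $\Lambda$. The parabolic Harnack inequality gives (ii). ∎

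**Proposition 9.** *Let $0<\delta\le\delta_n$.*

* *(a) A solution of (D) is nondegenerate if and only if $\phi$ satisfies (P$_\delta$).*
* *(b) For positive continuous $f$, the family $E[f(\cdot,t)]$ is nondegenerate if and only if $f$ satisfies (E$_\delta$).*

*Proof.* (a) Fix $o$ and $r$, and rescale by (9). This multiplies the integrals in (P$_\delta$) by a factor independent of $T$. It turns the capacity constraint into $\operatorname{Cap}F\le\delta$.

Suppose that $u$ is nondegenerate. Since $\int_0^{1/2}x^{1-mp}\,dx=\infty$, Fatou's lemma shows that the left side of Proposition 8(i) tends to infinity with $T$. That side does not depend on $F$, so (P$_\delta$) follows.

Conversely, assume (P$_\delta$). By (4), $u\le\Lambda x^{-m}$ for some $\Lambda$. For each $(o,r)$, condition (8) holds for all large $T$. Proposition 8(ii) then gives $u\ge cw$, for all large times, on a fixed neighbourhood of the point at height $r$ above $o$. The constant $c$ does not depend on $(o,r)$.

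Any compact subset of $\{0<x\le r_0\}$ is covered by finitely many of these neighbourhoods. Harnack's inequality gives a lower bound on the fixed compact set $\{x\ge r_0\}$. So $u$ is nondegenerate.

(b) For each $T$, apply Proposition 8 to the rescaling of the time-independent solution $E[f(\cdot,T)]\le w$, and argue as in (a).

For necessity, use the sets $F\times[-1,0]$. By Lemma 6(c), they have capacity at most $\delta_*$ when $\operatorname{cap}F\le\delta$. For sufficiency, Lemma 6(d) and (E$_\delta$) show that (8) holds for large $T$, with $\delta/4$ in place of $\delta$. ∎

Proposition 9, together with (6) and the paragraph following it, proves Theorem 1(1). It also proves that $A$ satisfies (E$_\delta$) exactly when $E[A(\cdot,t)]\to w$.

## 5. The Yamabe flow

Let $u$ solve (Y). Replacing $u$ by $u(\cdot,1+\cdot)$ replaces $A(t)$ by $A(t+1)-e^{-\gamma t}A(1)$. Condition (E$_\delta$) is unaffected by time shifts and bounded perturbations. So we may assume that $u$ is smooth on $M^\circ\times[0,\infty)$.

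Define
$$U(\cdot,t)=\gamma\int_0^te^{-\gamma(t-s)}u(\cdot,s)\,ds .$$
Then $U=A$ on $\Sigma$, and $U+U_t/\gamma=u$. Integrating (Y) gives $u^p=e^{-\gamma t}u_0^p-\kappa^{-1}LU$. By (1), for any stationary solution $\rho>0$ the quotient $V=U/\rho$ satisfies
$$\Big(V+\frac{V_t}{\gamma}\Big)^p=\frac a\kappa\Delta_{h_\rho}V+V+e^{-\gamma t}\Big(\frac{u_0}{\rho}\Big)^p,\qquad V+\frac{V_t}\gamma>0.\tag{12}$$

**Lemma 10.** *There are $c,C>0$ such that, for all $T>0$,*
$$U(\cdot,T+1)\ge c\,E[A(\cdot,T)],\qquad U(\cdot,T)\le C\,E[A(\cdot,T)+1].$$

*Proof.* We use that $e^{\gamma t}A$ is increasing in $t$ and that $(q-1)p=q$.

For the first inequality take $\rho=E[A(\cdot,T)]$. Then $V\ge e^{-\gamma}$ on $\Sigma\times[T,T+1]$, and $V(\cdot,T)>0$. The function
$$\lambda(t)=e^{-\gamma}\big(1-e^{\kappa(T-t)}\big)^q$$
is therefore strictly below $V$ on the parabolic boundary of $M\times[T,T+1]$. For $t>T$ it satisfies
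$$(\lambda+\lambda'/\gamma)^p=e^{-\gamma(p-1)}\lambda<\lambda .$$
At a first contact point we would have $V=\lambda$, $V_t\le\lambda'$ and $\Delta_{h_\rho}V\ge0$. Then (12) would give $\lambda\le(\lambda+\lambda'/\gamma)^p$, a contradiction. Hence $V(\cdot,T+1)\ge e^{-\gamma}(1-e^{-\kappa})^q$.

For the second inequality take $\rho=E[A(\cdot,T)+1]\ge E[1]$. Then $(u_0/\rho)^p\le C_0$, with $C_0$ independent of $T$. Also $V(\cdot,0)=0$, and $V\le e^{\gamma(T-t)}$ on $\Sigma\times[0,T]$. Choose $N>1$ with $N^p-N>C_0$. The function
$$\lambda(t)=N\big(1+e^{\kappa(T-t)}\big)^q$$
is strictly above $V$ on the parabolic boundary of $M\times[0,T]$. It satisfies $\lambda+\lambda'/\gamma>0$ and
$$(\lambda+\lambda'/\gamma)^p=N^{p-1}\lambda>\lambda+C_0 .$$
At a first contact point, (12) would give $(\lambda+\lambda'/\gamma)^p\le\lambda+C_0$. Hence $V(\cdot,T)\le2^qN$. ∎

*Proof of Theorem 1(2).* If $u$ converges, then $U\to w$ locally uniformly. By Lemma 10, the family $E[A+1]$ is nondegenerate. By Proposition 9(b), $A+1$ satisfies (E$_\delta$), and hence so does $A$.

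Conversely, suppose that $A$ satisfies (E$_\delta$). Proposition 9(b) and Lemma 10 show that $U$ is nondegenerate. Take $\rho=w$ in (12). If $V=U/w$ satisfied (5) at some point, we would have there
$$(V+\varepsilon/\gamma)^p\ge V-a\varepsilon/\kappa,\qquad c\le V\le c'.$$
This is impossible for small $\varepsilon$. Lemma 5 therefore gives $\liminf V\ge1$ locally uniformly.

Let $v=u/w$. By (4),
$$\gamma\int_0^te^{-\gamma(t-s)}(1-v)_+\,ds\le1-V(\cdot,t)+o(1).$$
Using (4) again, we conclude that
$$\int_{T-1}^T|1-v|\,dt\to0\quad\text{locally uniformly in }M^\circ.\tag{13}$$

It remains to make the convergence pointwise. For $k\in[\frac12,1]$ put
$$\Psi_k(v)=(p-1)\int_{\min(v,k)}^ks^{p-1}(k-s)\,ds .$$
Then $\Psi_k(v)\asymp(k-v)_+^2$, uniformly in $k$ and in $v\ge0$. For the lower bound, integrate only over $s\ge(v+k)/2\ge\frac14$.

Multiply (3) by $-(k-v)_+\chi^2$, where $0\le\chi\le1$ is a cutoff vanishing on the parabolic boundary of an interior cylinder. Since $v-v^p\ge0$ where $v<k$, we obtain
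$$\sup_t\int(k-v)_+^2\chi^2+\iint\big|\nabla\big((k-v)_+\chi\big)\big|^2\le C\iint(k-v)_+^2\big(|\nabla\chi|^2+|\chi_t|\big).$$
These are the energy inequalities of De Giorgi's iteration [LSU, §II.6].

Fix an interior ball $\mathcal B$. Take the levels $k_j=\frac12+2^{-j-1}$ and the usual cylinders $\mathcal Q_j$ shrinking from $\mathcal B\times[T-1,T]$ to $\frac12\mathcal B\times[T-\frac12,T]$. By the parabolic Sobolev inequality, the quantities $Y_j=\iint_{\mathcal Q_j}(k_j-v)_+^2$ satisfy
$$Y_{j+1}\le C^{j+1}Y_j^{1+2/(n+2)},$$
with $C$ independent of $T$. By (13), $Y_0\to0$ as $T\to\infty$. For large $T$ we therefore have $Y_j\to0$, so $v\ge\frac12$ on the smaller cylinder.

Thus (3) is uniformly parabolic on each compact set for large times. Interior Hölder estimates and (13) now give $v\to1$ locally uniformly. ∎

## 6. The corollaries and two examples

In applying Theorem 1 we may take $\delta$ as small as we wish.

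*Proof of Corollary 2.* By Lemma 6(a), the sets $Q\setminus F$ in (P$_\delta$) have measure at least $c|Q|$. So divergence in measure implies (P$_\delta$).

Next, we have
$$A(y,T)\ge\gamma e^{-\gamma}\int_{-r^2}^0\phi(y,T+t)\,dt .$$
By Lemma 6(c), condition (P$_\delta$) for $\phi$ therefore implies (E$_{\delta/C_n}$) for $A$. ∎

*Proof of Corollary 3.* All the necessity statements follow by taking $F=\emptyset$.

(1) By Lemma 6(a) and (c), the sets $B\setminus F$ in (E$_\delta$) have measure at least $c|B|$. So $\min_\Sigma A\to\infty$ implies (E$_\delta$).

(2) If $n\ge7$, then $q>2$. In two space dimensions $W^{2,1}_q$ then embeds in $L^\infty$. Let $\eta$ be a test function for $F\subset Q_1$, and apply this embedding to $\int_{B_1}\eta\,dy$ on $\{|z|<1\}\times(-1,0)$. It gives $|F_t|\le C[\eta]$ for every $t$.

For small $\delta$, every time slice of $Q\setminus F$ therefore fills at least half of $B$. This gives (P$_\delta$).

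(3) Now $q\le2$. Let $\omega(z,t)\ge0$ be a cutoff supported in $\{|z|\le1,\ |t|\le1\}$ and equal to $1$ on $\{|z|\le\frac12,\ |t|\le\frac14\}$. Let $\chi(y)\ge0$ be a cutoff equal to $1$ on $B_1$, and put
$$\eta_j=\frac{\chi(y)}{j}\sum_{i=1}^j\omega(2^iz,4^it).$$
The derivatives of the summands have essentially disjoint supports, and $\sum_{i\le j}2^{i(2q-4)}\le j$. Hence $[\eta_j]^q\le Cj^{1-q}$. It follows that $\operatorname{Cap}(B_1\times[-\tau,\tau])\to0$ as $\tau\to0$.

Choose closed intervals $I_k$ centred at $\sqrt k$, of length at most $2^{-k}$, with $\operatorname{Cap}(B_1\times I_k)^{1/q}\le2^{-k}$. Let $\phi=1+\sum_k\phi_k(t)$, where $\phi_k\ge0$ is smooth, is supported in $I_k$ and has integral $1$. Then $\int_t^{t+\tau}\phi\to\infty$ for every $\tau>0$.

However, by subadditivity, $\phi(T+\cdot)=1$ on $Q$ outside a compact set whose capacity tends to $0$. So (P$_\delta$) fails. ∎

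The boundary data just constructed, and those below, equal $1$ near $t=0$. They are therefore compatible with $u_0=E[1]$.

**Example: the two criteria differ in every dimension.** Let $\phi(t)\ge1$ be smooth and equal to $1$ outside the intervals $[k^2,k^2+1]$, $k\ge1$. Let its integral over the $k$-th interval be $e^{3\gamma k}$. Then $A\ge\gamma e^{\gamma(k-2)}$ on $[k^2+1,(k+1)^2+1]$. By Corollary 3, (Y) converges and (D) does not.

**Example: capacity is needed even for monotone data.** Let $\{o_k\}$ be dense in $\Sigma$. Let $f_k\ge0$ be a smooth function of integral $1$, supported in the ball of radius $r_k$ about $o_k$. Put
$$\phi(y,t)=1+\sum_{k\ge1}\omega(t-k)f_k(y),$$
where $\omega$ is smooth and nondecreasing, with $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$.

Then $\phi_t\ge0$, and $\int_O\phi(\cdot,t)\to\infty$ for every nonempty open $O\subset\Sigma$. On the other hand, $A(\cdot,T)\le1$ outside finitely many of the supports. If $\sum_kr_k^{n/(2q)}$ is small, subadditivity shows that (E$_\delta$) fails on a ball of radius $r_0$. So neither flow converges.

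## 7. Proof of Theorem 4

Put $\lambda=\sigma(\sigma+n-1)$ and $\nu=\alpha\sigma$. Then $\nu=\kappa-(n-1)\lambda\in(0,\kappa)$.

Modify $x$ away from $\Sigma$ so that it is smooth. The boundary behaviour of $w$ gives $(\Delta_h-\lambda)x^{-\sigma}=O(x^{1-\sigma})$, which is bounded. Solving on an exhaustion, with constants as barriers for the correction, we find $W=x^{-\sigma}+O(1)$ with $\Delta_hW=\lambda W$. By the maximum principle $W>0$. Hence
$$Z:=e^{-\nu t}W\asymp(xe^{\alpha t})^{-\sigma}.$$

Write (3) as $\mathcal N(v)=0$, where
$$\mathcal N(v)=v^{p-1}v_t-(n-1)\Delta_hv-\tfrac{\kappa}{p-1}(v-v^p).$$
For a decreasing function $\Phi$ with values in $(0,1]$,
$$\mathcal N(\Phi(Z))=Z|\Phi'|\big(\kappa-\nu(1-\Phi^{p-1})\big)-(n-1)\Phi''|\nabla Z|_h^2-\tfrac\kappa{p-1}(\Phi-\Phi^p).\tag{14}$$

**Upper bound for $1-v$.** We first use the collar barrier of [L1, Lemma 4.3]. With $d=x+e^{-\alpha t}$, put
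$$\underline u=c\big(d^{-m}-(x_1+e^{-\alpha t})^{-m}\big),\qquad 0\le x\le x_1,\quad t\ge t_0 .$$
For $x_1$ small and $t_0$ large,
$$-L\underline u\ge\tfrac12\,c\,a\,m(m+1)\,d^{-m-2},\qquad q^{-1}(\underline u^p)_t+\kappa\underline u^p\le Cc^pd^{-m-2}.$$
So for small $c$, the function $\underline u$ is a strict subsolution lying strictly below $u$ on the parabolic boundary. Hence $u\ge\underline u$. Since $x\asymp e^{-\alpha t}$ on $\{Z=1\}$, there are $t_1$ and $c_1>0$ such that $v\ge c_1$ on $\{Z=1,\ t\ge t_1\}$.

The function $\Phi(Z)=(1+NZ)^{-1/(p-1)}$ is convex and satisfies $Z|\Phi'|=(\Phi-\Phi^p)/(p-1)$. By (14) it is a subsolution. For large $N$ it lies below $v$ on the parabolic boundary of $\{Z\le1,\ t\ge t_1\}$. This region has compact time slices in $M^\circ$, so comparison gives $1-v\le CZ$ there.

**Lower bound for $1-v$.** The maximum principle gives $u\le Ce^{m\alpha t}$, and hence $v\le CZ^{-m/\sigma}$. Fix a large $Z_0$ such that $v\le\frac12$ on $\{Z=Z_0\}$. On $\{Z\le Z_0\}$ put
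$$s=\frac{Z}{6pZ_0},\qquad \bar v=\Phi(Z)=1-s-6ps^2\ge\tfrac23 .$$
This $\Phi$ is concave. Moreover,
$$\Phi-\Phi^p\le(p-1)(1-\Phi),\qquad 1-\Phi^{p-1}\le p(1-\Phi)\le2ps .$$
Since $\nu<\kappa$ and $6ps\le1$, formula (14) gives
$$\mathcal N(\bar v)\ge\kappa\big[(s+12ps^2)(1-2ps)-(s+6ps^2)\big]=4\kappa ps^2(1-6ps)\ge0 .$$

To allow arbitrary $u_0$, we use the invariance of the unnormalized Yamabe flow under time translation. For a constant $N'>0$ put
$$\ell=(1+N'e^{-\kappa t})^{1/(p-1)},\qquad e^{\kappa t'}=e^{\kappa t}+N',\qquad \tilde v(\cdot,t)=\ell(t)\,\bar v(\cdot,t').$$
Since $t'\ge t$, the function $\tilde v$ is defined on $\{Z\le Z_0\}$. We have $dt'/dt=\ell^{1-p}$ and $\mathcal N(\ell)=0$. It follows that
$$\mathcal N(\tilde v)=\ell\,\mathcal N(\bar v)(\cdot,t')\ge0 .$$

For large $N'$ we have $\tilde v\ge v$ at $t=0$. Also $\tilde v\ge\frac23>v$ on $\{Z=Z_0\}$. Comparison gives $v\le\tilde v$ on $\{Z\le Z_0\}$.

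Since $t'-t\to0$, on any compact subset of $M^\circ$ and for large $t$ we obtain
$$1-v\ge ce^{-\nu t}-Ce^{-\kappa t}.$$
As $\nu<\kappa$, this completes the proof. ∎
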